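\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,amscd,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\pd}{\partial}
\newcommand{\bpd}{\bar{\partial}}
\newcommand{\bpdH}{\bar{\partial}^H}
\newcommand{\bd}{\breve{d}_*^H}
\newcommand{\dual}[2]{\langle #1 | #2\rangle}
\newcommand{\muk}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\comm}[2]{\lfloor #1,#2\rfloor}
\DeclareMathOperator{\RealPart}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Koszul-Brylinski homology by the product rule]
{Koszul-Brylinski Homology of Maurer-Cartan Elements\\ by the Product Rule}
\author{Claude}
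\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Chen-Sti\'enon-Xu identifies the Koszul-Brylinski complex of an
extended Poisson manifold with the complex of its Lie algebroid with
coefficients in the square root of the Evens-Lu-Weinstein module. We give a
short and complete proof, which consists of one application of the product rule
and one divergence. We also derive the duality on Koszul-Brylinski homology
directly from the theorems of Stokes and Hodge, and we make explicit a sign
which the pairing requires.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Poisson manifold carries a cohomology, computed by polyvector fields, and a
homology, computed by differential forms \cite{Koszul,Brylinski}. The two are
linked by the cotangent Lie algebroid: its cohomology with trivial coefficients
is the former, and its cohomology with coefficients in the top degree forms is
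the latter \cite{ELW,Xu}. A holomorphic version was obtained by Sti\'enon
\cite{Stienon}.

On a complex manifold $\bX$, deformation quantization \cite{Kontsevich} leads
beyond holomorphic Poisson bivector fields to Maurer-Cartan elements
$H=\pi+\theta+\omega$, in which a bivector field is accompanied by a
vector-valued $(0,1)$-form and a $(0,2)$-form. Chen-Sti\'enon-Xu \cite{CSX} named
them extended Poisson structures and attached a complex Lie algebroid $A^*_H$ to
each. Their main theorem \cite[Theorem~4.3]{CSX} asserts that the differential
of $A^*_H$ with coefficients in the square root of the Evens-Lu-Weinstein module
is the operator $\bpd+\comm{\pd}{\iota_H}$ on forms. Their proof passes through
five lemmas. Two are Clifford identities whose inductive proofs are left to the
reader, and another lists the anchor and brackets of $A^*_H$ in terms of $\pi$,
$\theta$ and $\omega$, after a long computation which is omitted. The two
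operators are then compared term by term in degree zero, and an induction on the
degree finishes the argument. For generalized complex structures, a related
theorem was proved by Chen \cite{Chen} by a calculation with pure spinors.

In this paper, we prove the theorem of Chen-Sti\'enon-Xu in full without
splitting $H$ into its three components, without the table of brackets, and
without induction on the degree. In a holomorphic chart, $\pd$ becomes an
operator $\Delta=\sum_p\iota_p\pd_p$, where $\pd_p$ is a partial derivative and
$\iota_p$ is a contraction. By the product rule, the Koszul-Brylinski operator is
the differential of $A^*_H$ plus multiplication by $-\Delta H$. On the other
side, the Evens-Lu-Weinstein representation is given by the divergence of that
differential, which is $-\sum_p(\pd_p\iota_p+\iota_p\pd_p)H=-2\Delta H$. Passing
to the square root removes the factor $2$. The argument occupies
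Section~\ref{sec:proof} and uses no lemma of \cite{CSX}.

Its ingredients have well-known real counterparts. The relation between the de
Rham differential, the operator $\Delta$ and the Schouten bracket goes back to
Koszul \cite{Koszul}; see also Witten \cite{Witten}. The description of the
modular cocycle as a divergence is a remark of Evens-Lu-Weinstein
\cite[Section~3]{ELW}, prompted by an observation of Kontsevich, and is proved by
Grabowski \cite[Theorem~4.1]{Grabowski}. Closest to our argument is the formula
of Khudaverdian-Voronov \cite{KV}, according to which the commutator of $\Delta$
with a function on an odd cotangent bundle is a Lie derivative of
half-densities. What we add is the observation that these ideas handle the three
components of $H$ at once when the forms $d\bar z^p$ are treated as
anticommuting constants. The identities needed are proved below, with no
supergeometry.

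We also recover the duality theorem \cite[Theorem~4.7]{CSX}, which was deduced
there from results of Evens-Lu-Weinstein \cite{ELW} and Block \cite{Block} on
general Lie algebroids. Like Block, we rely on ellipticity, but we work directly
with the Mukai pairing of forms, familiar from generalized complex geometry
\cite{Gualtieri}. This pairing contains a sign which is missing from the formula
in \cite{CSX} and cannot be dropped; see Remark~\ref{rmk:sign}.

\section{Preliminaries}

\subsection{The Evens-Lu-Weinstein module}

Let $B$ be a complex Lie algebroid of rank $r$, with anchor $a$, over a manifold
$M$ of dimension $m$. Its structure is equivalent to a square zero derivation
$d_B$ of degree $1$ of $\Gamma(\wedge^\bullet B^*)$, through the relations
\begin{equation}\label{eq:cartan}
\begin{gathered}
\dual{d_Bf}{\alpha}=a(\alpha)f,\\
(d_Bv)(\alpha,\beta)=a(\alpha)\dual{v}{\beta}-a(\beta)\dual{v}{\alpha}
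-\dual{v}{[\alpha,\beta]},
\end{gathered}
\end{equation}
where $f$ is a function, $v\in\Gamma(B^*)$ and $\alpha,\beta\in\Gamma(B)$. We
write $\iota_\alpha$ for the insertion of $\alpha$ in the first slot.

The \textbf{Evens-Lu-Weinstein module} \cite{ELW} is the line bundle
$Q_B=\wedge^rB\otimes\wedge^mT^*_\CC M$ with the representation
\begin{multline}\label{eq:ELW}
\nabla_\alpha(e_1\wedge\dots\wedge e_r\otimes\mu)
=\sum_b e_1\wedge\dots\wedge[\alpha,e_b]\wedge\dots\wedge e_r\otimes\mu\\
+e_1\wedge\dots\wedge e_r\otimes L_{a(\alpha)}\mu .
\end{multline}
A line bundle $\LL$ with an isomorphism $\LL\otimes\LL\cong Q_B$ inherits a
representation, determined on local frames $s$ by
$\nabla_\alpha(s\otimes s)=2\,(\nabla_\alpha s)\otimes s$.

\subsection{Extended Poisson structures}

We use the definitions and sign conventions of \cite{CSX}. Throughout, $\bX$ is
a complex manifold of complex dimension $n$, and
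\[ A=T^{1,0}\bX\oplus(T^{0,1}\bX)^*,\qquad A^*=T^{0,1}\bX\oplus(T^{1,0}\bX)^*. \]
In a holomorphic chart $(z^1,\dots,z^n)$, the sections $\xi_p=\pd/\pd z^p$ and
$d\bar z^p$ form a frame of $A$. On $\Gamma(\wedge^\bullet A)$ we have the even
derivations $\pd_p$ and $\pd_{\bar p}$, which differentiate the coefficients in
this frame with respect to $z^p$ and $\bar z^p$, and the odd derivations
$\iota_p=\iota_{dz^p}$. Note that $\pd_p\iota_p=\iota_p\pd_p$.

The Dolbeault operator on $\Gamma(\wedge^\bullet A)$ is
$\bpd=\sum_pd\bar z^p\wedge\pd_{\bar p}$. The Schouten bracket of $A$ is
determined by
\[ [\xi_p,u]=\pd_pu,\qquad [d\bar z^p,u]=0, \]
and by the usual rules: $[u,\cdot]$ is a derivation of degree $|u|-1$, and
$[u,v]=-(-1)^{(|u|-1)(|v|-1)}[v,u]$.

\begin{defn}[\cite{CSX}]
An \textbf{extended Poisson structure} on $\bX$ is a solution
$H\in\Gamma(\wedge^2A)$ of $\bpd H+\frac12[H,H]=0$. The Lie algebroid $A^*_H$ is
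the bundle $A^*$ with the differential $\bpdH=\bpd+[H,\cdot]$.
\end{defn}

In a chart, this differential reads
\begin{equation}\label{eq:dH}
\bpdH u=\bpd u-\sum_p\big(\iota_pH\wedge\pd_pu+\pd_pH\wedge\iota_pu\big).
\end{equation}
Indeed, both sides are derivations of degree $1$, and they agree on generators
because $[H,f]=[f,H]=-\sum_p(\pd_pf)\,\iota_pH$, $[H,\xi_p]=-\pd_pH$ and
$[H,d\bar z^p]=0$.

\section{Koszul-Brylinski homology}

\subsection{The two cochain complexes}

Let $H$ be an extended Poisson structure and let
$\LL=\wedge^n(T^{1,0}\bX)^*$, with local frame $s=dz^1\wedge\dots\wedge dz^n$.
Contracting $\wedge^nT^{0,1}\bX$ with its dual identifies $Q_{A^*_H}$ with
$\LL\otimes\LL$. Up to a constant sign, $s\otimes s$ corresponds to
\begin{equation}\label{eq:square}
\big(\tfrac{\pd}{\pd\bar z^1}\wedge\dots\wedge\tfrac{\pd}{\pd\bar z^n}\wedge s\big)
\otimes\big(s\wedge d\bar z^1\wedge\dots\wedge d\bar z^n\big).
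\end{equation}
Hence $\LL$ is an $A^*_H$-module. Regarding $\nabla s$ as a section of
$A\otimes\LL$, the Lie algebroid differential with coefficients in $\LL$ is
\begin{equation}\label{eq:bd}
\bd(u\otimes s)=\bpdH u\otimes s+(-1)^ku\wedge\nabla s,
\qquad u\in\Gamma(\wedge^kA).
\end{equation}

The second complex consists of differential forms. An element $X+\gamma$ of $A$
acts on them by $(X+\gamma)\cdot\lambda=\iota_X\lambda+\gamma\wedge\lambda$. Any
two such operators anticommute, since $(0,1)$-forms vanish on $(1,0)$-vectors.
Composing them therefore gives an action of the algebra $\wedge^\bullet A$, the
Clifford action. Set $\iota_H\lambda=-H\cdot\lambda$ and
\[ C^k=\bigoplus_{i-j=n-k}\Omega^{i,j}(\bX),\qquad
D_H=\bpd+\comm{\pd}{\iota_H}=\bpd+\pd\,\iota_H-\iota_H\,\pd . \]
The bundle map $\tau(u\otimes s)=u\cdot s$ sends
$(\xi_I\wedge d\bar z^J)\otimes s$ to $\pm dz^{I^c}\wedge d\bar z^J$, where
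$I,J\subset\{1,\dots,n\}$ and $I^c$ is the complement of $I$. It is thus an
isomorphism from $\Gamma(\wedge^kA\otimes\LL)$ to $C^k$.

\begin{thm}[Chen-Sti\'enon-Xu]\label{thm:main}
For every extended Poisson manifold $(\bX,H)$ and every $k$, the following
square is commutative:
\[
\begin{CD}
\Gamma(\wedge^kA\otimes\LL) @>{\bd}>> \Gamma(\wedge^{k+1}A\otimes\LL)\\
@V{\tau}VV @VV{\tau}V\\
C^k @>>{\bpd+\comm{\pd}{\iota_H}}> C^{k+1}.
\end{CD}
\]
\end{thm}

The proof is given in Section~\ref{sec:proof}, which is independent of
Section~\ref{sec:duality}. It follows from the theorem that $D_H^2=0$, and that
the \textbf{Koszul-Brylinski homology}
$\mathrm H_{2n-k}(\bX,H)=\mathrm H^k(C^\bullet,D_H)$ is isomorphic to the Lie
algebroid cohomology $\mathrm H^k(A^*_H,\LL)$.

\subsection{Duality}\label{sec:duality}

Suppose that $\bX$ is compact. For a form $\zeta$ of degree $l$, put
$\zeta^T=(-1)^{l(l-1)/2}\zeta$, and extend linearly. The Mukai pairing is
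\[ \muk{\zeta}{\eta}=\int_{\bX}(\zeta^T\wedge\eta)^{top}. \]
Its integrand is a pointwise perfect pairing of $C^k$ with $C^{2n-k}$. Let $\pi$,
$\theta$ and $\omega$ be the components of $H$ in $\wedge^2T^{1,0}\bX$,
$T^{1,0}\bX\otimes(T^{0,1}\bX)^*$ and $\wedge^2(T^{0,1}\bX)^*$, and consider the
real bundle map
\[ F:T^{0,1}\bX\oplus(T^{1,0}\bX)^*\to T^{1,0}\bX,\qquad
F(Y+\beta)=\overline Y+\iota_Y\theta+\iota_\beta\pi . \]

We use the Hodge theorem in the following form
\cite[Chapter~IV, Theorem~5.2]{Wells}. Given an elliptic complex of first order
operators between Hermitian bundles over a compact manifold with a volume form,
the cocycles which are $L^2$-orthogonal to all coboundaries form a finite
dimensional space, which maps isomorphically onto the cohomology. These cocycles
are called harmonic.

\begin{thm}\label{thm:duality}
On a compact extended Poisson manifold $(\bX,H)$, the Mukai pairing descends to
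\[ \mathrm H_k(\bX,H)\otimes\mathrm H_{2n-k}(\bX,H)\to\CC . \]
If $F$ is surjective, these spaces have finite dimension and the pairing is
non-degenerate.
\end{thm}

\begin{proof}
For $\zeta$ of degree $l$, a $1$-form $\gamma$ and a vector field $X$, we have
\begin{align*}
\zeta^T\wedge\gamma\wedge\eta-(\gamma\wedge\zeta)^T\wedge\eta&=0,\\
\zeta^T\wedge\iota_X\eta-(\iota_X\zeta)^T\wedge\eta&=(-1)^l\iota_X(\zeta^T\wedge\eta),\\
\zeta^T\wedge\pd\eta+(\pd\zeta)^T\wedge\eta&=(-1)^l\pd(\zeta^T\wedge\eta),
\end{align*}
and the last identity also holds for $\bpd$. A contraction has no component of
top degree, so the elements of $A$ act by pointwise symmetric operators. As they
anticommute, $\iota_H$ is skew. By Stokes' theorem, $\pd$ and $\bpd$ are skew.
A commutator of skew operators is skew, so
\begin{equation}\label{eq:skew}
\muk{D_H\zeta}{\eta}=-\muk{\zeta}{D_H\eta},
\end{equation}
and the pairing descends to homology.

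Now let $F$ be surjective. By Theorem~\ref{thm:main} and Eq.~\eqref{eq:dH}, the
symbol of $D_H$ at a real covector $\kappa\neq0$ corresponds under $\tau$ to
exterior multiplication by $v=\kappa^{0,1}-\iota_{\kappa^{1,0}}H\in A$. Since
\[ \RealPart\dual{v}{Y+\beta}=\RealPart\kappa(Y+\iota_Y\theta+\iota_\beta\pi)
=\kappa\big(\RealPart F(Y+\beta)\big) \]
and $\RealPart\circ F$ maps onto $T\bX$, we have $v\neq0$. Exterior multiplication
by a nonzero vector is exact. Hence $(C^\bullet,D_H)$ is elliptic and its
cohomology has finite dimension.

Choose Hermitian metrics $h$ and a volume form $\mu$, and let $\zeta\in C^k$ be
harmonic and nonzero. Define $\eta\in C^{2n-k}$ by
$(\lambda^T\wedge\eta)^{top}=h(\lambda,\zeta)\mu$ for all $\lambda\in C^k$. For
$\nu\in C^{k-1}$, Eq.~\eqref{eq:skew} gives
$\muk{\nu}{D_H\eta}=-(D_H\nu,\zeta)_{L^2}=0$. Thus $\eta$ is a cocycle, and
$\muk{\zeta}{\eta}=\|\zeta\|^2\neq0$. The map
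$\mathrm H^k(C^\bullet)\to\mathrm H^{2n-k}(C^\bullet)^*$ is therefore injective
for every $k$, and bijective by comparison of dimensions.
\end{proof}

\begin{rmk}\label{rmk:sign}
(a) For $u\in\wedge^kA$ and $w\in\wedge^{2n-k}A$, the symmetry of the action of
$A$ gives
\[ \big((u\cdot s)^T\wedge(w\cdot s)\big)^{top}
=(-1)^{k(k-1)/2}\,s^T\wedge\big((u\wedge w)\cdot s\big). \]
Up to a sign depending only on $k$ and $n$, this is the contraction of
$u\wedge w$ with the section \eqref{eq:square}. So the pairing of
Theorem~\ref{thm:duality} is the Evens-Lu-Weinstein pairing used in \cite{CSX},
carried over by $\tau$.

(b) In \cite[Theorem~4.7]{CSX} this pairing is written
$\int_{\bX}(\zeta\wedge\eta)^{top}$. Let $\epsilon$ act on $\Omega^{i,j}(\bX)$ by
$(-1)^j$. On $C^k$ we have $\zeta^T=\pm\epsilon\zeta$, the sign depending only on
$n-k$. Moreover $\epsilon D_H\epsilon=-D_{H^\vee}$, where
$H^\vee=-\pi+\theta-\omega$. Thus the unsigned integral pairs
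$\mathrm H_k(\bX,H^\vee)$ with $\mathrm H_{2n-k}(\bX,H)$, and one must identify
$\mathrm H_k(\bX,H^\vee)$ with $\mathrm H_k(\bX,H)$ by means of $\epsilon$.

This is really necessary. Take $H=\xi_1\wedge\xi_2$ on a complex $2$-torus, so
that $D_{H^\vee}=2\bpd-D_H$, and let $\lambda=fs$ with $f=\bar z^1z^2$ near the
origin. There
$D_{H^\vee}D_H\lambda=2\bpd D_H\lambda=2(d\bar z^1\wedge\xi_1)\cdot s\neq0$. By
Eq.~\eqref{eq:skew},
\[ \int_{\bX}(D_H\lambda\wedge D_H\nu)^{top}
=\pm\muk{\epsilon D_{H^\vee}D_H\lambda}{\nu}, \]
which is nonzero for some $\nu\in C^2$, although both factors on the left are
boundaries.
\end{rmk}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first express the Evens-Lu-Weinstein representation as a divergence
(cf.~\cite{ELW,Grabowski}).

\begin{lem}\label{lem:div}
Let $B$ be a complex Lie algebroid over $\bX$, with local frame $(e_b)$ and dual
frame $(e^b)$. Write $(x^1,\dots,x^{2n})=(z^1,\dots,z^n,\bar z^1,\dots,\bar z^n)$
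and $q=e_1\wedge\dots\wedge e_r\otimes dx^1\wedge\dots\wedge dx^{2n}$. Then
$\nabla q=(\dv d_B)\otimes q$, where
\[ \dv d_B=\sum_i\frac{\pd}{\pd x^i}(d_Bx^i)+\sum_b\iota_{e_b}(d_Be^b) \]
and $\pd/\pd x^i$ acts on the coefficients in the frame $(e^b)$.
\end{lem}

\begin{proof}
It suffices to evaluate both sides on a member $\alpha$ of the frame $(e_b)$. By
Eq.~\eqref{eq:ELW},
\[ \nabla_\alpha q=\Big(\sum_i\frac{\pd}{\pd x^i}\big(a(\alpha)x^i\big)
+\sum_b\dual{e^b}{[\alpha,e_b]}\Big)q . \]
Since $\dual{e^b}{\alpha}$ and $\dual{e^b}{e_b}$ are constant,
Eq.~\eqref{eq:cartan} gives $\dual{e^b}{[\alpha,e_b]}=(d_Be^b)(e_b,\alpha)$. It
also gives $a(\alpha)x^i=\dual{d_Bx^i}{\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statement is local, so we work in a holomorphic chart. Put
$\Delta=\sum_p\iota_p\pd_p$ and let $u\in\Gamma(\wedge^kA)$.

We begin with the bottom arrow. For $v\in A$ and any form $\lambda$, we have
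\[ dz^p\wedge(v\cdot\lambda)=(\iota_pv)\lambda-v\cdot(dz^p\wedge\lambda). \]
Moving $dz^p$ past the factors of $u$ and using $dz^p\wedge s=0$, we get
$dz^p\wedge(u\cdot s)=(\iota_pu)\cdot s$. As $\tau$ has constant coefficients in
the coordinate frames, it follows that
\begin{align*}
\pd(u\cdot s)&=\sum_pdz^p\wedge\big((\pd_pu)\cdot s\big)=(\Delta u)\cdot s,\\
\bpd(u\cdot s)&=\sum_pd\bar z^p\wedge\big((\pd_{\bar p}u)\cdot s\big)=(\bpd u)\cdot s .
\end{align*}
Since $H$ is even, the product rule gives
\[ \Delta(H\wedge u)=\Delta H\wedge u
+\sum_p\big(\iota_pH\wedge\pd_pu+\pd_pH\wedge\iota_pu\big)+H\wedge\Delta u . \]
The middle sum is the one in Eq.~\eqref{eq:dH}. Therefore
\begin{equation}\label{eq:bottom}
D_H(u\cdot s)=\big(\bpd u-\Delta(H\wedge u)+H\wedge\Delta u\big)\cdot s
=\big(\bpdH u-\Delta H\wedge u\big)\cdot s .
\end{equation}

For the top arrow, we read off from Eq.~\eqref{eq:dH} that
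\[ \bpdH z^p=-\iota_pH,\qquad \bpdH\xi_p=-\pd_pH,\qquad
\bpdH\bar z^p=d\bar z^p,\qquad \bpdH d\bar z^p=0 . \]
Apply Lemma~\ref{lem:div} to $B=A^*_H$ and the frame dual to
$(d\bar z^p,\xi_p)$, so that $q=\pm s\otimes s$ by \eqref{eq:square}. The last
two values above have constant coefficients and contribute nothing, whence
\[ \dv\bpdH=-\sum_p\pd_p\iota_pH-\sum_p\iota_p\pd_pH=-2\Delta H . \]
On the square root we thus have $\nabla s=-\Delta H\otimes s$. As $\Delta H$ has
degree $1$, Eq.~\eqref{eq:bd} becomes
\[ \bd(u\otimes s)=\big(\bpdH u-\Delta H\wedge u\big)\otimes s . \]
Applying $\tau$ and comparing with Eq.~\eqref{eq:bottom}, we obtain
$\tau\circ\bd=D_H\circ\tau$.
\end{proof}

\end{document}
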